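\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title[Chaos in the Brock--Hommes market]{Bubbles and crashes in the Brock--Hommes market:\\ a proof of chaos for every fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the asset pricing model of Brock and Hommes (1998), in which traders use a logit rule to choose between a costly fundamentalist forecast and a free linear forecast. Its main parameters are the gross interest rate $R>1$, the slope $g$ of the free forecast, the memory $w\in[0,1)$ and the intensity of choice $\beta$. The model is a standard example of chaos in economics, but the evidence for its chaos has been numerical.

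We prove that, for every $w$ and every $g\ne R^2$, the model has a horseshoe for all large $\beta$ if and only if $g<-R$ or $R<g<R^2$. In this range it has a strange attractor with an SRB measure for an unbounded set of values of $\beta$ of positive measure. We also find the law of the fluctuations. As $\beta\to\infty$, for any initial distribution with a density, the heights of successive bubbles become independent and identically distributed, and the rescaled crash times converge to an explicit renewal process.
\end{abstract}

\maketitle

\section{Introduction}

Brock and Hommes \cite{BH97,BH98} proposed that irregular price movements can come from the way traders choose their forecasts. A good forecast is costly, while a rule of thumb is free. Near equilibrium the two perform almost equally well, so traders adopt the free rule, and the price moves away. Far from equilibrium the good forecast is worth its cost, so traders buy it, and the price comes back. The claim is that this cycle becomes chaotic when traders react strongly to differences in performance. They called it a \emph{rational route to randomness}.

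For a planar cobweb model without memory the claim was proved in \cite{BH97}. The financial market of \cite{BH98}, which became a benchmark for heterogeneous agent models \cite{H06,HW09}, is three-dimensional already with two types of traders. For this market Brock and Hommes analyzed the local bifurcations and the discontinuous system with infinite intensity of choice. They exhibited strange attractors at finite intensity by simulation. To our knowledge, chaos at finite intensity has not been proved for this market, with or without memory. It does not follow from the analysis at infinite intensity, where a crash puts the price exactly at its fundamental value and the price stays there forever.

Is this market really chaotic, and for which forecasting rules? Is the chaos seen from a set of initial states of positive volume? Does it disappear when traders remember past profits? In what sense do prices become random? We answer these questions for large intensity of choice.

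{\bf Our results.} Let the free rule multiply the last deviation from the fundamental price by $g$, and let $R$ be the gross interest rate. If $|g|\le R$, the price converges. If $g>R^2$ and the intensity of choice is large, it converges or explodes (Proposition~\ref{p:simple}). For strong contrarians, $g<-R$, and for trend chasers with $R<g<R^2$, there is a horseshoe at \emph{every} sufficiently large intensity (Theorem~\ref{t:horseshoe}). This decides the question for all $g\ne R^2$, and the answer does not depend on the memory (Corollary~\ref{c:iff}).

In the chaotic range, every sufficiently remote interval of intensities of a fixed length contains a set of positive measure on which the market has a strange attractor (Theorem~\ref{t:srb}). Finally, as the intensity grows, the deterministic sequence of bubbles converges in law to an independent sequence with an explicit distribution (Theorem~\ref{t:renewal}).

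\section{Related literature}

{\bf Adaptive belief systems.} The closest earlier work is \cite{BH97,BH98}. In \cite{BH97}, strange attractors in the cobweb model are obtained from homoclinic tangencies and the theorem of Mora and Viana \cite{MV}. Nonlinear demand and supply are considered in \cite{GH}. The thresholds $g=R$ and $g=R^2$ appear in \cite{BH98}, the second one in the analysis of infinite intensity without memory. Related markets have been studied by bifurcation theory and simulation, see \cite{GHW} and the surveys \cite{H06,HW09}.

{\bf Memory.} Hommes, Kiseleva, Kuznetsov and Verbic \cite{HKKV} showed that memory can stabilize or destabilize the market, depending on the normalization of weights, the forecasting rules and the costs. Diks, Hommes and Zeppini \cite{DHZ} found that memory can produce chaos in a one-dimensional model of innovation. Our theorems hold for all $w<1$, with normalized or unnormalized weights.

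{\bf Proofs of chaos.} Bielawski et al.\ \cite{BCFMP} proved chaos for a learning map of the interval by passing to a logarithmic coordinate and comparing a steep logit map with its piecewise linear limit. We use such a comparison to compute the depth of a crash. Rescaling a return map near a fold to the quadratic family is a standard step in homoclinic bifurcation theory \cite{PT}. The SRB measures come from the theorem of Wang and Young \cite{WY08}. Lemma~\ref{l:mix} is a form of the method of arbitrary functions of Poincar\'e and Hopf, see \cite{E}.

\section{Model}

\subsection{A market with two forecasting rules}

Let $x_t$ be the deviation of the price of a risky asset from its fundamental value, and let $R>1$ be the gross return on a safe asset. At time $t$, fundamentalists forecast $x_{t+1}$ by $f_{1,t}=0$ and pay a cost $C_1=C>0$. The other traders use $f_{2,t}=gx_{t-1}$ and pay $C_2=0$. They are trend chasers if $g>0$ and contrarians if $g<0$. A trader of type $h$ demands $d(f_{h,t}-Rx_t)$ shares, where $d>0$ measures risk tolerance. The market clears when $Rx_t$ equals the average forecast.

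\subsection{Switching with memory}

The fitness of rule $h$ is its discounted net profit,
\[
U_{h,t+1}=wU_{h,t}+d\,(x_{t+1}-Rx_t)(f_{h,t}-Rx_t)-C_h,\qquad w\in[0,1).
\]
The fraction of traders who use rule $h$ at time $t+1$ is proportional to $e^{\beta U_{h,t}}$, where $\beta>0$ is the intensity of choice. With $\Delta_t=U_{2,t}-U_{1,t}$ we obtain
\begin{equation}\label{BH}
Rx_{t+1}=n_t\,g\,x_t,\qquad n_t=\frac1{1+e^{-\beta\Delta_t}},\qquad
\Delta_{t+1}=w\Delta_t+C+dg\,x_{t-1}(x_{t+1}-Rx_t).
\end{equation}
This is a dynamical system on $\R^3$ with state $(x_{t-1},x_t,\Delta_t)$. Normalizing the weights of past profits amounts to replacing $\beta$ by $(1-w)\beta$. The parameters $R,g,C,d,w$ are fixed throughout, and $w^0=1$ also when $w=0$.

\subsection{Horseshoes and strange attractors}

\begin{definition}
A \emph{horseshoe} is a compact set, invariant under some iterate of the map, on which this iterate is topologically conjugate to a full two-sided shift on at least two symbols.
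\end{definition}

A horseshoe implies positive topological entropy, Li--Yorke chaos and infinitely many periodic orbits. It need not attract a set of positive volume, so we also use a second notion. An invariant probability measure is an \emph{SRB measure} if it has a positive Lyapunov exponent almost everywhere and its conditional measures on unstable manifolds are absolutely continuous. Its \emph{basin} is the set of points whose orbits are equidistributed with respect to it.

\begin{definition}
The map has a \emph{strange attractor} if it has a compactly supported ergodic SRB measure whose basin has positive Lebesgue measure.
\end{definition}

We need the main theorem of \cite{WY08} in the following special case. Assumption (i) implies that $f_{a^*}$ belongs to the class of Misiurewicz maps used there, see \cite{M81,WY06}.

\begin{theorem}[Wang and Young]\label{t:WY}
Let $M=I\times\mathbb D$, where $I$ is a compact interval and $\mathbb D$ is the closed unit disk in $\R^2$. Let $F_a\colon M\to\operatorname{int}I$, $a\in[a_0,a_1]$, be jointly $C^3$ in $(\xi,\eta,a)$, and put $f_a=F_a(\cdot,0)$. Suppose that for some $a^*\in(a_0,a_1)$:
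\begin{enumerate}
\item[(i)] $f_{a^*}$ has negative Schwarzian derivative and only repelling periodic orbits, and it has a single critical point $\hat\xi$, which is nondegenerate and lies at positive distance from the set of its forward images;
\item[(ii)] at $a=a^*$, the derivative in $a$ of the critical value of $f_a$ differs from that of $\zeta(a)$, the continuation of the point $f_{a^*}(\hat\xi)$ with unchanged itinerary;
\item[(iii)] $\partial_\eta F_{a^*}(\hat\xi,0)\ne0$.
\end{enumerate}
Then every family of embeddings $M\to M$ that is sufficiently close to $(F_a,0)$ in the $C^3$ norm in $(\xi,\eta,a)$ has an SRB measure for a set of parameters $a$ of positive Lebesgue measure.
\end{theorem}

\section{Results}

\subsection{Reduced map $T$}

Let $g\ne0$. If $x_0=0$, then $x_t=0$ for all $t\ge0$. Every other orbit enters the forward invariant set $\Omega=\{gx_{t-1}x_t>0\}$ after one step. Set
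\[
\eps=\sign g,\quad \lambda=\frac{|g|}R,\quad B=\frac{\beta C}{1-w},\quad
\omega=\sqrt{\frac{d|g|(1-w)}C},
\]
and use the variables $r_t=\omega|x_t|$ and $D_t=1-(1-w)\Delta_t/C$. On $\Omega$, the system \eqref{BH} becomes
\begin{equation}\label{T}
r_{t+1}=\lambda n_tr_t,\qquad n_t=\frac1{1+e^{B(D_t-1)}},\qquad
D_{t+1}=wD_t+r_{t-1}(Rr_t-\eps r_{t+1}).
\end{equation}
Thus $D_t$ is the discounted loss of the free rule relative to the fundamentalist rule, and fundamentalists are in the majority when $D_t>1$. Write $z_t=(r_{t-1},r_t,D_t)$ and $z_{t+1}=Tz_t$. The map $T$ acts on $X=(0,\infty)^2\times\R$. The system \eqref{BH} on $\Omega$ is conjugate to $(z,\pm1)\mapsto(Tz,\pm\eps)$, where the last coordinate is $\sign x_t$.

We call the case $g<-R$ or $R<g<R^2$ the \emph{bubble regime}. Equivalently,
\[
\lambda>1\qquad\text{and}\qquad R-\eps\lambda>0 .
\]

\begin{remark}\label{r:emb}
In the bubble regime $T$ is a diffeomorphism of $X$ onto its image. Indeed, if $T(p,r,D)=(r,r',D')$, then $Rr-\eps r'>0$, and
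\[
D=1+B^{-1}\log(\lambda r/r'-1),\qquad p=(D'-wD)/(Rr-\eps r').
\]
\end{remark}

\subsection{Markets without chaos}

\begin{proposition}\label{p:simple}
If $|g|\le R$, then $x_t\to0$ for every $\beta$ and every initial state. If $g>R^2$ and $\beta$ is sufficiently large, then every orbit either converges to a steady state or satisfies $|x_t|\to\infty$.
\end{proposition}

In the first case the free rule is too weak to start a bubble. In the second a bubble can grow faster than the interest rate, so that trend chasing pays for itself.

\begin{proof}
If $|g|\le R$, then $|x_t|$ is nonincreasing for $t\ge0$. Hence $\Delta_t$ is bounded, $\sup n_t<1$, and $x_t\to0$.

Let $g>R^2$, so that $\eps=1$ and $\lambda>R$. It suffices to consider orbits of $T$. Below, $K$ and $K_1$ depend only on $R,g,w$, and $K$ may change from line to line. Put $\sigma_t=r_{t+1}/r_t$ and $q_t=r_{t-1}r_t$. Then
\begin{equation}\label{sq}
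D_t=1+\frac1B\log\Big(\frac\lambda{\sigma_t}-1\Big),\qquad
D_{t+1}=wD_t+q_t(R-\sigma_t),\qquad q_{t+1}=q_t\sigma_{t-1}\sigma_t .
\end{equation}
Let $D^\dagger=1+B^{-1}\log(\lambda/R-1)$, which exceeds $1/2$ for large $B$. If $D_t\le D^\dagger$, then $\sigma_t\ge R$ and $D_{t+1}\le wD_t\le D^\dagger$, so the orbit explodes. We may therefore assume that $D_t>D^\dagger$ and $\sigma_t<R$ for all $t\ge0$. In particular $q_{t+1}\le R^2q_t$ for $t\ge1$.

\emph{Step 1: bounds.} Let $t\ge1$. By \eqref{sq}, $1/2\le D_{t+j}\le w^jD_t+KR^{2j}q_t$. Taking the least $j\ge1$ with $w^jD_t\le1/4$ gives
\begin{equation}\label{qlow}
\log q_t\ge-K(1+\log^+D_t).
\end{equation}
Apply this at time $t+1$, and use $q_{t+1}\le R\lambda q_te^{-B(D_t-1)}$ and $D_{t+1}\le D_t+Rq_t$. We get $B(D_t-1)\le K(1+\log^+D_t+\log^+q_t)$. Since $\log^+D\le(D-1)^+$, for large $B$ it follows that
\begin{equation}\label{Dup}
B(D_t-1)\le K(1+\log^+q_t).
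\end{equation}
If $\sigma_t\le\sqrt R$, then $(R-\sqrt R)q_t\le D_{t+1}\le2+\log^+(R^2q_t)$, which forces $q_t\le K_1$.

Suppose that $q_{t+1}>R^2K_1$ for some $t\ge1$. Then $q_t,q_{t+1}>K_1$, so $\sigma_t,\sigma_{t+1}>\sqrt R$ and $q_{t+2}>q_{t+1}$. By induction all later ratios exceed $\sqrt R$, and the orbit explodes. Otherwise \eqref{sq}, \eqref{qlow}, \eqref{Dup} and $r_t^2=q_t\sigma_{t-1}$ give, for $t\ge3$,
\begin{equation}\label{box}
K^{-1}\le r_t\le K,\qquad K^{-1}\le\sigma_t\le R .
\end{equation}

\emph{Step 2: convergence.} The limit set of such an orbit consists of two-sided orbits satisfying \eqref{box}. We show that for large $B$ the only one is the steady state, given by $\bar D=1+B^{-1}\log(\lambda-1)$ and $(R-1)\bar r^2=(1-w)\bar D$. Put $u_t=r_t/\bar r$ and $v_t=u_t-1$. The first identity in \eqref{sq} gives $|D_t-\bar D|\le K\|v\|_\infty/B$, so the second one becomes
\begin{equation}\label{vrec}
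v_{t+1}=Rv_t+(R-1)\frac{v_{t-1}}{u_{t-1}}+e_t,\qquad |e_t|\le \frac KB\|v\|_\infty .
\end{equation}
Suppose that nonzero solutions exist along a sequence $B\to\infty$. Shift each one so that $|v_0|\ge\|v\|_\infty/2$.

If $\|v\|_\infty\to0$, then a pointwise limit of $v/\|v\|_\infty$ is a bounded nonzero two-sided solution of $v_{t+1}=Rv_t+(R-1)v_{t-1}$. This is impossible, because the characteristic roots are real and differ from $\pm1$.

Otherwise a pointwise limit of $v$ is a bounded nonzero solution of \eqref{vrec} with $e=0$ and $\inf u>0$. Two consecutive terms cannot both vanish, since then $v\equiv0$. If $v_{t-1}v_t\ge0$ for some $t$, then $|v|$ grows geometrically from that time on. Hence the signs of $v_t$ alternate strictly, and $m=\inf u<1<\sup u=m'$. The recursion reads $Ru_t=u_{t+1}+(R-1)/u_{t-1}$. Using it at the times with $u_t>1$ and at those with $u_t<1$, we get
\[
Rm'\le1+\frac{R-1}m,\qquad Rm\ge1+\frac{R-1}{m'}.
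\]
Thus $m'+R-1\le Rmm'\le m+R-1$, a contradiction.
\end{proof}

\subsection{Growth of a bubble}

From now on we work in the bubble regime. Define
\[
\ell=\log\lambda,\qquad \rho=\sqrt{\frac{\lambda(\lambda^2-w)}{R-\eps\lambda}},\qquad
A=w+\frac{R\rho^2}\lambda=\frac{\lambda(R\lambda-\eps w)}{R-\eps\lambda},
\]
\[
\Gamma(u)=\Big(\frac{\rho u}\lambda,\ \rho u,\ u^2\Big),\qquad
\Phi(u)=u^2-1+\sum_{j\ge0}\big(w^jAu^2-1\big)^+ .
\]
Let $T_1$ be the map \eqref{T} with $n_t$ replaced by $1$. The constant $\rho$ is chosen so that
\begin{equation}\label{curve}
T_1\Gamma(u)=\Gamma(\lambda u).
\end{equation}
We will see that a bubble follows the curve $\Gamma$ until $u$ exceeds $1$. The ensuing crash reduces the price deviation by a factor of about $e^{-B\Phi(u)}$, and the next bubble starts.

Our estimates rest on the formula $r_t=r_0\lambda^t\prod_{j<t}n_j$ and on
\begin{equation}\label{logit}
\frac1{1+e^\zeta}=
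\begin{cases}
1+O(e^{\re\zeta}),&\re\zeta\le-1,\\
e^{-\zeta}\big(1+O(e^{-\re\zeta})\big),&\re\zeta\ge1 .
\end{cases}
\end{equation}
We allow complex states and complex $B$ in \eqref{T}, so that bounds on derivatives will follow from Cauchy's estimates. The letter $c$ denotes a positive constant which may decrease from line to line.

\begin{lemma}\label{l:growth}
Fix $\delta\in(0,1/3)$ and $K\ge1$. There is $c>0$ such that the following holds for all large real $b$. Let $|B-b|\le K$, let $N\in[b/K,Kb]$ be an integer, and let $z_0\in\CC^3$ and $u=\lambda^Nr_0/\rho$ satisfy
\[
|r_{-1}|,|r_0|\le e^{-b/K},\qquad |D_0|\le\delta/2,\qquad |u|^2\le\lambda^2(1-3\delta).
\]
Then $z_1,\dots,z_N$ are defined, $|D_t|\le1-\delta$ for $0\le t<N$, and $|z_N-\Gamma(u)|\le e^{-cb}$.
\end{lemma}

\begin{proof}
Put $u_t=\lambda^tr_0/\rho$ and $e_t=D_t-u_t^2$. Suppose that $t<N$ and $|D_j|\le1-\delta$ for $0\le j\le t$. For these $j$ we have $\re\big(B(D_j-1)\big)\le-\delta b+2K$, so $n_j=1+O(e^{-\delta b})$. As $N\le Kb$ and $|u_j|\le\lambda$, this gives
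\[
r_j=\rho u_j+O(be^{-\delta b}),\qquad 0\le j\le t+1 .
\]
By \eqref{curve}, $e_{j+1}=we_j+O(be^{-\delta b})$ for $1\le j\le t$. Also $|e_1|\le\delta/2+O(e^{-2b/K})\le\delta$. Hence
\[
|e_{t+1}|\le w^t\delta+O(be^{-\delta b})\le2\delta,
\]
with constants independent of $t$. If $t+1<N$, then $|u_{t+1}|^2\le1-3\delta$, so $|D_{t+1}|\le1-\delta$ and the induction continues. The two displayed estimates with $t=N-1$ give the last assertion.
\end{proof}

\subsection{Return map near the switching threshold}

The fold responsible for chaos occurs where $D$ is just below $1$ and a fraction of order $1/B$ of the traders has already switched. To describe it, let $J$ be the number of $j\ge0$ with $w^jA\lambda^2>1$, and put
\[
W=\sum_{0\le j<J}w^j,\qquad \alpha=\lambda^2(1+AW),\qquad
\gamma=\rho^2\big(WR\lambda-\eps(1+wW)\big),
\]
\[
\mu_1=(1+wW)(\lambda^2-w),\qquad \mu_2=\mu_1+2WR\lambda\rho^2,\qquad
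\Phi_*=\Phi(\lambda)=\alpha-1-J .
\]
Clearly $\alpha,\mu_1,\Phi_*>0$. We also have $\gamma>0$. This is evident for $\eps=-1$. For $\eps=1$, the inequality $w^JA\lambda^2\le1$ gives
\[
\frac{(1-w)\gamma}{\rho^2}=R\lambda-1-w^J(R\lambda-w)\ge R\lambda-1-\frac{R-\lambda}{\lambda^3}>0 .
\]

For a large integer $N$, let $b=b_N$ be the larger solution of
\begin{equation}\label{bN}
\Phi_*b-\alpha\log b=N\ell .
\end{equation}
Then $b_N\sim N\ell/\Phi_*$ and $b_{N+1}-b_N\to\ell/\Phi_*$. We write $B=b+\tau$ and introduce coordinates $(v,y)=(v,y_1,y_2)$ on $X\cap\{D>0\}$ by
\[
\chi_N(v,y)=\Big(\frac{\rho\sqrt s}\lambda\Big(1+\frac{y_1}b\Big),\ \rho\sqrt s\Big(1+\frac{y_2}b\Big),\ s\Big),
\qquad s=1+\frac{v-\log b}b .
\]
For complex arguments we use the principal square root. Finally, let
\[
G(v,y,\tau)=\gamma e^v-\alpha v-\mu\cdot y-\Phi_*\tau,\qquad
\mathcal U=\big\{(v,y,\tau)\in\CC^4:\ |G|<\min(1,\ell)\big\}.
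\]

\begin{proposition}\label{p:return}
On a neighborhood of any compact subset of $\mathcal U$, for all large $N$,
\[
\chi_N^{-1}\circ T^N\circ\chi_N(v,y)=\big(b\,P_N(v,y,\tau),\ Q_N(v,y,\tau)\big),
\]
where $P_N,Q_N$ are holomorphic and real at real points. Uniformly on compact subsets of $\mathcal U$, and together with derivatives of any fixed order,
\[
P_N\to P:=e^{2G}-1,\qquad Q_N=O(e^{-cb}).
\]
\end{proposition}

\begin{proof}
Fix a compact subset of $\mathcal U$; all estimates are uniform on it. Choose $\delta\in(0,1/3)$ such that $|e^{2G}|<\lambda^2(1-3\delta)$ on this set, and $m\ge3$ such that $w^{m-2}A\lambda^2<\delta/4$. Let $z_0=\chi_N(v,y)$.

Since $B(D_0-1)=v-\log b+o(1)$, we have $n_0=1-e^v/b+o(1/b)$. Therefore
\begin{equation}\label{D1}
D_1=ws+r_{-1}r_0(R-\eps\lambda n_0)
=\lambda^2s+\frac{(\lambda^2-w)(y_1+y_2)+\eps\rho^2e^v}b+o(1/b).
\end{equation}
In particular $D_1\to\lambda^2>1$. By \eqref{logit}, $n_1=e^{-B(D_1-1)}(1+o(1))$ and $r_2=O(e^{-cb})$. Hence
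\begin{equation}\label{D2}
D_2=wD_1+R\lambda n_0r_0^2-\eps r_0r_2
=wD_1+R\lambda\rho^2\Big(s+\frac{2y_2-e^v}b\Big)+o(1/b),
\end{equation}
and so $D_2=A\lambda^2s+O(1/b)$.

We claim that $r_t=O(e^{-cb})$ and $D_t=w^{t-2}D_2+O(e^{-cb})$ for $2\le t\le m$. Suppose that this holds for some $t<m$. If $t-2<J$, then $D_t$ tends to a limit greater than $1$, and $n_t=e^{-B(D_t-1)}(1+o(1))$. If $t-2\ge J$, then $w^{t-2}A\lambda^2\le1$. As $s=1-b^{-1}\log b+O(1/b)$, this gives $\re\big(B(D_t-1)\big)\le-\log b+O(1)$, even in the case of equality, and $n_t=1+o(1)$. In both cases $n_t$ is bounded, and the claim for $t+1$ follows from \eqref{T}.

Multiplying the factors $n_0,\dots,n_{m-1}$, we obtain
\[
r_m=\rho\lambda^m\exp\big(-B(D_1+WD_2-1-J)\big)(1+o(1)).
\]
By \eqref{D1} and \eqref{D2},
\[
D_1+WD_2-1-J=\Phi_*+\frac{\alpha(v-\log b)+\mu\cdot y-\gamma e^v}b+o(1/b).
\]
By \eqref{bN}, the product of this quantity and $B=b+\tau$ is $N\ell-G+o(1)$. Consequently
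\[
u:=\lambda^{N-m}r_m/\rho=e^{G}(1+o(1)).
\]
Lemma~\ref{l:growth}, applied to $z_m$ with $N-m$ steps, gives $z_N=\Gamma(u)+O(e^{-cb})$. Since $|G|<1$, we have $\sqrt{D_N}=u+O(e^{-cb})$, and $u$ is bounded away from zero. So the $y$-coordinates of $z_N$ are $O(e^{-cb})$, and its $v$-coordinate is
\[
\log b+b(D_N-1)=b\big(e^{2G}-1+o(1)\big).
\]
No denominator vanishes along the orbit, so these coordinates are holomorphic in $(v,y,\tau)$. Applying the result on a slightly larger compact set and using Cauchy's estimates completes the proof.
\end{proof}

The function $\gamma e^v-\alpha v$ is strictly convex and tends to $+\infty$ in both directions. Let $v_*=\log(\alpha/\gamma)$ be its minimum point, and define $\tau_*$ by $G(v_*,0,\tau_*)=0$.

\subsection{Chaos for every large intensity of choice}

\begin{theorem}\label{t:horseshoe}
Let $g<-R$ or $R<g<R^2$. There are $\beta_0,c>0$ such that for every $\beta\ge\beta_0$ the system \eqref{BH} has a horseshoe, and a compact invariant set with topological entropy at least $c/\beta$.
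\end{theorem}

Together with Proposition~\ref{p:simple} this gives a classification in which $w$, $C$ and $d$ play no role.

\begin{corollary}\label{c:iff}
Let $g\ne R^2$ and $w\in[0,1)$. For all sufficiently large $\beta$, the system \eqref{BH} has a horseshoe if and only if $g<-R$ or $R<g<R^2$.
\end{corollary}

The horseshoe is formed by the two sides of the fold, each of which is stretched by a factor of order $b$.

\begin{proof}[Proof of Theorem~\ref{t:horseshoe}]
Every large $B$ equals $b_N+\tau$ for some $N$ and some $\tau\in[\tau_*+1,\ \tau_*+1+2\ell/\Phi_*]$. By compactness, it suffices to treat all large $N$ and all $\tau$ near a fixed $\tau_0>\tau_*$.

The equation $P(v,0,\tau_0)=0$ has two simple real roots. By Proposition~\ref{p:return} and the implicit function theorem, there are disjoint compact intervals $I_0,I_1$ around them and constants $\delta>0$, $L\ge1$ with the following property. For large $N$, $\tau$ near $\tau_0$ and $|y|,|\xi|\le\delta$, the equation $P_N(v,y,\tau)=\xi$ has a unique solution $v=\psi_i(y,\xi)$ in $I_i$, and $\psi_i$ is $L$-Lipschitz in each argument.

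Fix an itinerary $(i_k)\in\{0,1\}^\Z$. Consider the sequences $(v^k,y^k)_{k\in\Z}$ with $v^k\in I_{i_k}$ and $|y^k|\le\delta$. Such a sequence is an orbit of the return map if and only if it is fixed by the operator
\[
v^k\mapsto\psi_{i_k}\big(y^k,\ v^{k+1}/b\big),\qquad y^k\mapsto Q_N\big(v^{k-1},y^{k-1},\tau\big).
\]
For large $N$ this operator maps our set of sequences into itself. In the norm $\sup_k\max(|v^k|,4L|y^k|)$, its first component has Lipschitz constant at most $1/4+L/b$, and its second component has Lipschitz constant $O(e^{-cb})$. So it contracts by a factor $1/2$, and each itinerary is realized by exactly one such orbit.

The $k$th output of the operator depends only on the inputs with indices $k-1,k,k+1$. Hence, if two itineraries agree for $|k|\le n$, the same estimate applied $n$ times shows that their orbits are $O(2^{-n})$ apart at $k=0$. The map $(i_k)\mapsto\chi_N(v^0,y^0)$ is therefore continuous. It is injective, because $I_0\cap I_1=\emptyset$ and $T$ is injective by Remark~\ref{r:emb}. Thus it conjugates the full shift on two symbols to $T^N$ on a compact set.

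On the copy of this set with $x_t>0$, the $2N$th iterate of \eqref{BH} is conjugate to the full shift on four symbols. The union of the images of this copy is a compact invariant set with entropy at least $(\log2)/N$, and $N=O(\beta)$.
\end{proof}

\subsection{Strange attractors}

\begin{theorem}\label{t:srb}
Let $g<-R$ or $R<g<R^2$, and let $L>(1-w)\ell/(C\Phi_*)$. For all sufficiently large $\beta_1$, the interval $[\beta_1,\beta_1+L]$ contains
\begin{enumerate}
\item[(a)] a set of positive Lebesgue measure of values of $\beta$ for which \eqref{BH} has a strange attractor;
\item[(b)] an open interval of values of $\beta$ for which \eqref{BH} has an attracting periodic orbit.
\end{enumerate}
\end{theorem}

By part (a), sustained chaos is seen from a set of initial states of positive volume. By part (b), arbitrarily large intensities also admit open sets of initial states with periodic limit behavior, although a horseshoe is present.

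\begin{proof}
At the point $(v_*,0,\tau_*)$ we have
\[
P=\partial_vP=0,\qquad \partial_v^2P=2\alpha,\qquad \partial_yP=-2\mu,\qquad \partial_\tau P=-2\Phi_* .
\]
So $(v_*,\tau_*)$ is a nondegenerate solution of the system $\partial_vP=P=0$ on $\{y=0\}$. By Proposition~\ref{p:return} there are real $(v_N,\tau_N)\to(v_*,\tau_*)$ with
\[
\partial_vP_N(v_N,0,\tau_N)=0,\qquad P_N(v_N,0,\tau_N)=v_N/b .
\]
Put $\kappa=1/(10|\mu|)$ and rescale the state and the parameter by
\[
v=v_N+\frac\xi{\alpha b},\qquad y=-\frac{\kappa\eta}{2\alpha b^2},\qquad
\tau=\tau_N-\frac a{2\alpha\Phi_*b^2}.
\]
In these variables the return map is
\[
H_{N,a}(\xi,\eta)=\Big(\alpha b^2\big[P_N(v,y,\tau)-P_N(v_N,0,\tau_N)\big],\ -\frac{2\alpha b^2}\kappa\,Q_N(v,y,\tau)\Big).
\]
By Taylor's formula and Proposition~\ref{p:return},
\begin{equation}\label{quad}
H_{N,a}(\xi,\eta)\longrightarrow\big(F_a(\xi,\eta),0\big),\qquad F_a(\xi,\eta)=\xi^2+a+\kappa\,\mu\cdot\eta,
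\end{equation}
uniformly on bounded sets of $(\xi,\eta,a)\in\CC^4$. Hence the convergence also holds in $C^3$.

We apply Theorem~\ref{t:WY} with $I=[-1.7,1.7]$ and $[a_0,a_1]=[-1.55,-1.54]$. Here $F_a(M)\subset[-1.65,1.45]$. So for large $N$ the maps $H_{N,a}$ send $M$ into its interior, and they are embeddings by Remark~\ref{r:emb}. Assumption (iii) holds because $\mu_1>0$. For $f_a(\xi)=\xi^2+a$, put $E(\xi,a)=f_a(\xi)+f_a^2(\xi)$. Then
\[
E(a,a)=a\,(a^3+2a^2+2a+2).
\]
The cubic factor has positive derivative and changes sign in $(a_0,a_1)$. Let $a^*$ be its root. With $q=f_{a^*}^2(0)\in(0.8,0.9)$ we have $f_{a^*}(q)=-q$, and $-q$ is a repelling fixed point. A quadratic map has negative Schwarzian derivative, and a nonrepelling periodic orbit would attract its critical point \cite{S}. This proves (i).

The critical value of $f_a$ is $a$. Its continuation $\zeta(a)$ from $a=a^*$ is mapped by $f_a$ to the negative of a fixed point, so $E(\zeta(a),a)=0$. If $\zeta'(a^*)=1$, then $a^*$ would be a multiple root of $E(a,a)$, which it is not. This proves (ii).

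Thus, for each large $N$, the map $H_{N,a}$ has an SRB measure for a set of $a$ of positive measure. By \eqref{quad}, its derivative contracts all two-dimensional areas on $M$. So the sum of the two largest Lyapunov exponents is negative, and the measure has one positive and two negative exponents. Transport it to $\Omega\cap\{x_t>0\}$ and average it over $2N$ iterates of \eqref{BH}. The result is a compactly supported SRB measure of \eqref{BH} without zero exponents. Such a measure has an ergodic component which is an SRB measure \cite{L}, and an ergodic SRB measure without zero exponents has a basin of positive Lebesgue measure \cite{PS}. So \eqref{BH} has a strange attractor.

For $a=0$, the limit map in \eqref{quad} fixes the origin and has a nilpotent derivative there. Hence $H_{N,a}$ has an attracting fixed point for all large $N$ and all $a$ near $0$.

Finally, $\beta$ is a nonconstant affine function of $a$, and both parameter sets lie at $B=b_N+\tau_*+o(1)$. As $b_{N+1}-b_N\to\ell/\Phi_*$ and $\beta=(1-w)B/C$, the theorem follows.
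\end{proof}

\subsection{The law of bubbles and crashes}

Our last theorem needs no selection of parameters. Call $t\ge0$ a \emph{crash time} if $D_t>1$ and either $t=0$ or $D_{t-1}\le1$. These are the times at which fundamentalists gain the majority. Denote them by $t_0<t_1<\cdots$.

\begin{theorem}\label{t:renewal}
Let $g<-R$ or $R<g<R^2$, and let the initial state be random, with a fixed density on $\Omega$. As $\beta\to\infty$, each $t_k$ exists with probability tending to one, and
\[
\Big(|x_{t_k}|,\ \frac{t_{k+1}-t_k}\beta\Big)_{k\ge1}\ \longrightarrow\
\Big(\frac\rho\omega\,\lambda^{V_k},\ \frac{C\,\Phi(\lambda^{V_k})}{(1-w)\log\lambda}\Big)_{k\ge1}
\]
in finite-dimensional distributions, where $V_1,V_2,\dots$ are independent and uniform on $(0,1)$.
\end{theorem}

In the limit, the height of a bubble determines the rescaled waiting time until the next crash, and carries no information about the height of the next bubble. For example, if $R=1.1$, $g=1.2$ and $w=0$, then $\lambda=12/11$ and $\Phi(u)=145u^2-2$ on $[1,\lambda]$.

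\begin{proof}
We need two lemmas. For $z=(p,r,D)\in X$ with $D>1$, put
\[
\Lambda(z)=D-1+\sum_{j\ge0}\big(w^j(wD+Rpr)-1\big)^+,\qquad
\Theta_B(z)=\frac{\log(r/\rho)-B\Lambda(z)}\ell .
\]
The function $\Lambda$ is locally Lipschitz, and $\Lambda(\Gamma(u))=\Phi(u)$. Call such a point $z$ \emph{regular} if $w^j(wD+Rpr)\ne1$ for all $j\ge0$. Regular points form an open set. We write $\langle\cdot\rangle$ for the fractional part.

\begin{lemma}\label{l:crash}
Let $Z$ be a compact set of regular points and let $\delta_0>0$. There is $c>0$ such that the following holds for large $B$. If $z_0\in Z$ and $\theta=\langle\Theta_B(z_0)\rangle\in[\delta_0,1-\delta_0]$, then the first positive crash time is $N=\theta-\Theta_B(z_0)$, and $|z_N-\Gamma(\lambda^\theta)|\le e^{-cB}$.
\end{lemma}

\begin{proof}
Write $z_0=(p,r,D)$. Choose $\delta\in(0,1/3)$ with $\lambda^{-2\delta_0}<1-3\delta$, and $m\ge2$ with $w^{m-1}(wD+Rpr)<\delta/4$ on $Z$. Since $D>1$ and $r_{t+1}\le\lambda r_t$, for $1\le t\le m$ we have
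\[
r_t=O(e^{-cB}),\qquad D_t=w^{t-1}(wD+Rpr)+O(e^{-cB}).
\]
By regularity and compactness, $D_0,\dots,D_m$ are bounded away from $1$. Those that exceed $1$ form an initial segment, and \eqref{logit} gives
\[
r_m=r\lambda^me^{-B\Lambda(z_0)}\big(1+O(e^{-cB})\big).
\]
Hence $\lambda^{N-m}r_m/\rho=\lambda^\theta+O(e^{-cB})$. The integer $N$ is comparable to $B$, so Lemma~\ref{l:growth} applies to $z_m$ with $N-m$ steps. It gives the estimate for $z_N$ and shows that $D_t<1$ for $m\le t<N$. Finally, $D_N=\lambda^{2\theta}+O(e^{-cB})>1$.
\end{proof}

\begin{lemma}\label{l:mix}
Let $\varphi$ be convex and strictly increasing on an interval $I$, let $a\in\R$ and $h\in L^1(I)$. As $B\to\infty$, the image of $h(\theta)\,d\theta$ under $\theta\mapsto\langle\theta+a-B\varphi(\theta)\rangle$ converges in total variation to $\int_Ih$ times Lebesgue measure on $[0,1)$.
\end{lemma}

\begin{proof}
Taking images does not increase the total variation norm. So it suffices to treat the indicator of a compact interval $I'\subset\operatorname{int}I$. On $I'$ the function $\varphi'$ is monotone, bounded, and bounded away from zero. For large $B$ the image of this measure under $\theta\mapsto\theta+a-B\varphi(\theta)$ has a density $k$, equal to $1/(B\varphi'(\theta)-1)$ at the image of $\theta\in I'$. It is monotone on its support and is $O(1/B)$. Its variation on $\R$ is therefore $O(1/B)$, and this variation bounds $\big|\sum_{j\in\Z}k(y+j)-\int k\big|$ for all $y$.
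\end{proof}

\emph{Step 1: the first phase.} Along every orbit of $T_1$ we have $D_t\to\infty$. Let $t_*(z)$ be the first $t\ge0$ at which $D_t>1$ on the $T_1$-orbit of $z$, and put $\hat z=T_1^{t_*(z)}z$. Call $z$ \emph{good} if $D_t<1$ on this orbit for $t<t_*(z)$ and $\hat z$ is regular. Good points form an open set, on which $t_*$ is locally constant.

The map $T_1$ commutes with the scalings $S_\theta(p,r,D)=(\lambda^\theta p,\lambda^\theta r,\lambda^{2\theta}D)$. On each curve $\theta\mapsto S_\theta z$, all but countably many points are good. So good points have full measure. Moreover, $t_*(S_\theta z)$ is monotone in $\theta$. On each interval where it is constant,
\[
\Theta_B\big(\widehat{S_\theta z}\big)=\theta+a-B\varphi(\theta),
\]
with $a$ constant and $\varphi$ convex and strictly increasing. The conditional laws of $z_0$ on these curves have densities. By Lemma~\ref{l:mix} and dominated convergence, the law of $\theta_1=\langle\Theta_B(\hat z_0)\rangle$ converges in total variation to the uniform law.

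\emph{Step 2: later phases.} Define
\[
\theta_{j+1}=\big\langle\theta_j-B\,\Phi(\lambda^{\theta_j})/\ell\big\rangle,\qquad j\ge1 .
\]
For $\theta_j>0$ this equals $\langle\Theta_B(\Gamma(\lambda^{\theta_j}))\rangle$. The function $\theta\mapsto\Phi(\lambda^\theta)$ is convex and strictly increasing. Let $E_1,\dots,E_k\subset[0,1)$ be intervals. By Lemma~\ref{l:mix} and induction on $k$, the law of $\theta_{k+1}$ restricted to the event $\{\theta_1\in E_1,\dots,\theta_k\in E_k\}$ converges in total variation to $|E_1|\cdots|E_k|$ times Lebesgue measure. Therefore $(\theta_1,\dots,\theta_k)$ converges in law to $(V_1,\dots,V_k)$.

\emph{Step 3: the true orbit.} Fix $k$ and $\delta>0$. Choose a compact set $Z_0$ of good points with probability greater than $1-\delta$. The point $\Gamma(\lambda^\theta)$ is regular for all but finitely many $\theta\in(0,1)$. Choose a finite union $E\subset(0,1)$ of compact intervals which avoids the exceptional values and has measure greater than $1-\delta/k$. For large $B$, with probability at least $1-3\delta$, we have $z_0\in Z_0$ and $\theta_1,\dots,\theta_k\in E$.

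On this event, \eqref{logit} gives $t_0=t_*(z_0)$ and $z_{t_0}=\hat z_0+O(e^{-cB})$. Let $Z$ be a compact set of regular points whose interior contains the points $\hat z$, $z\in Z_0$, and $\Gamma(\lambda^\theta)$, $\theta\in E$. On $Z$ the function $\Theta_B$ has Lipschitz constant $O(B)$. So an exponentially small error in the state causes an exponentially small error in the next phase, which stays away from $0$ and $1$. Applying Lemma~\ref{l:crash} $k$ times, we get
\[
z_{t_j}=\Gamma(\lambda^{\theta_j})+O(e^{-cB})\quad(1\le j\le k),\qquad
t_{j+1}-t_j=\frac{B\,\Phi(\lambda^{\theta_j})}\ell+O(1)\quad(1\le j<k).
\]
Since $k$ and $\delta$ are arbitrary, Step 2 completes the proof of Theorem~\ref{t:renewal}.
\end{proof}

\section{Conclusions}

We have proved that the Brock--Hommes market with costly fundamentalists and a free linear rule is chaotic at high intensity of choice, for strong contrarians and for trend chasers with $R<g<R^2$. Horseshoes exist at every large intensity, strange attractors exist on sets of intensities of positive measure, and successive bubbles become independent in the limit. Fading memory changes the size and spacing of the bubbles, but it does not change the range of rules that produce chaos.

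The results are asymptotic. We give no numerical value of $\beta_0$, so they do not certify a simulation at a particular intensity. We have not treated the borderline slope $g=R^2$, perfect memory $w=1$, or markets with more types of traders. We also do not know whether strange attractors occur for most large intensities.

\end{document}
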